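\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\TY}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Powers of Chern Classes for Extraspecial Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Green and Leary showed that, modulo nilpotent elements, suitable powers of
the Chern classes~$\kappa_r$ of an extraspecial $p$-group of odd exponent~$p$
lie in the subring generated by first Chern classes.  They also gave monic
equations for the~$\kappa_r$ over that subring.  We give a short proof of
their theorem.  Its main step is an induction of a few lines in a polynomial
ring.  This takes the place of Macdonald's formula in the original argument,
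and of the Tezuka--Yagita structure theorem in the later argument of Green and
Minh.
\end{abstract}

\paragraph{Introduction}
Let $p$ be an odd prime, and let $G$ be the extraspecial group of
order~$p^{2n+1}$ and exponent~$p$.  Chern classes provide two families of
elements in the mod-$p$ cohomology ring of~$G$ modulo its nilradical.  The
linear characters give classes $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$,
which generate a subring~$\TY$ determined by Tezuka and Yagita~\cite{TY}.  A
faithful irreducible representation gives, besides its top Chern class,
classes $\kappa_0,\dots,\kappa_{n-1}$.

The main theorem of Green and Leary~\cite{GL} relates the two families.  It
gives explicit monic equations for each~$\kappa_r$ over~$\TY$, and says that
$\kappa_r^{tp^r}\in\TY$ for all $t\geq 2^{n-r}$.  To pass from the first
assertion to the second, they construct further relations indexed by pairs of
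subspaces, and add these up using Macdonald's formula for the Dickson
invariants.  Green and Minh~\cite[\S6]{GM} later showed that
$\kappa_r^p\in\TY$, which settles the second assertion for $r\geq1$.  Their
starting point is the theorem of Tezuka and Yagita that certain polynomials
$R_1,\dots,R_n$ form a regular sequence and generate the kernel of inflation
(see also~\cite{BC}).  Minh~\cite[Theorem~4.1]{Minh} then used transfers to
decide which monomials in the~$\kappa_r$ belong to~$\TY$.

In this paper we prove the whole of the Green--Leary theorem from Quillen's
detection theorem, the Whitney sum formula and the definition of the Dickson
invariants.  The point is that only one consequence of the Tezuka--Yagita
theorem is needed, namely that $R_{n+1}$ lies in the ideal generated by
$R_1,\dots,R_n$, and that this follows by induction on~$n$ from a single
substitution.  The coefficients in the resulting relation are
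the~$\kappa_r^p$, up to sign.

The group of order~$p^3$ shows what happens.  Here
$R_j=\alpha\beta^{p^j}-\alpha^{p^j}\beta$.  The substitution
$v\mapsto v^p-\beta^{p-1}v$, applied to the linear forms~$v$, kills~$\beta$
and hence kills~$R_1$.  Writing this out and dividing by~$\beta^{p-1}$ gives
\[
R_2=\bigl(\beta^{p(p-1)}+(\alpha^p-\alpha\beta^{p-1})^{p-1}\bigr)R_1 ,
\]
and the first factor on the right is~$\kappa_0^p$.

The paper is arranged as follows.  We fix notation and compute the
restrictions of the~$\kappa_r$ in Lemma~\ref{lem:res}.  The induction is
Lemma~\ref{lem:relation}, and Proposition~\ref{prop:pth} identifies the
coefficients by a differentiation taken from~\cite{GM}.  The Green--Leary
theorem is Theorem~\ref{thm:main}.  For its monic equations and for the case
$r=0$, we shorten the arguments of~\cite{GL}.  A last section, on which
nothing else depends, recovers Minh's improvement for~$\kappa_0$ from one
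determinant.  The statements in this paper are all known; our contribution is
to their proofs.

\paragraph{Quillen's theorem}
For a finite group~$H$, write $h^*(H)$ for $\mathrm{H}^*(H,\F)$ modulo its
nilradical.  Chern classes will be regarded as elements of this ring;
see~\cite[Appendix]{Atiyah} for their basic properties.  Fix an embedding of
the additive group~$\F$ in~$\mathbb{C}^\times$.  If $A$ is an elementary
abelian $p$-group, its linear characters then form the dual space~$A^*$, and
the first Chern class gives a natural identification of the symmetric
algebra~$S(A^*)$ with~$h^*(A)$.

\begin{theorem}[Quillen \cite{Quillen}]
\label{thm:Quillen}
An element of~$h^*(H)$ vanishes if it restricts to zero in~$h^*(A)$ for every
maximal elementary abelian $p$-subgroup $A$ of~$H$.
\end{theorem}

\paragraph{Extraspecial groups}
Let $n\geq1$, let $N\cong\F$ be the centre of~$G$, and put $E=G/N$.
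Commutators define a nondegenerate symplectic form~$b$ on the
$2n$-dimensional space~$E$.  The maximal elementary abelian subgroups of~$G$
are the preimages~$M$ of the maximal totally isotropic subspaces~$I$ of~$E$,
all of which have dimension~$n$.  The letters $M$ and~$I$ will always be
related in this way, so that $S(I^*)\subseteq S(M^*)=h^*(M)$.

Let $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ be the basis of~$E^*$ dual to a
symplectic basis of~$E$.  Thus
\[
b=\sum_{i=1}^n(\alpha_i\otimes\beta_i-\beta_i\otimes\alpha_i).
\]
Put $S=S(E^*)=\F[\alpha_1,\beta_1,\dots,\alpha_n,\beta_n]$, and let
$\TY\subseteq h^*(G)$ be the image of~$S$ under inflation.  We use the same
symbol for $f\in S$ and for its image in~$\TY$.  This image restricts to~$M$
as $f|_I$, the image of~$f$ in~$S(I^*)$.

For $j\geq0$, define $R_j\in S$ by
\[
R_j=\sum_{i=1}^n\bigl(\alpha_i\beta_i^{p^j}-\alpha_i^{p^j}\beta_i\bigr).
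\]
In particular $R_0=0$.  Since $b$ restricts to zero in $I^*\otimes I^*$, and
$uv^{p^j}$ is $\F$-bilinear in $u$ and~$v$, we have
\begin{equation}
\label{eqn:vanish}
R_j|_I=0\quad\text{for all $j$ and all $I$.}
\end{equation}

\paragraph{Dickson invariants}
Let $U$ be an $m$-dimensional $\F$-vector space.  The product
$F_U(X)=\prod_{u\in U}(X-u)$ is an additive polynomial over~$S(U)$, and its
coefficients define the Dickson invariants (see~\cite[\S8.1]{Benson}):
\[
F_U(X)=X^{p^m}+\sum_{r=0}^{m-1}(-1)^{m-r}D_r(U)X^{p^r}.
\]
Here $D_r(U)$ is homogeneous of degree $p^m-p^r$.  A linear surjection
$U\to W$ with $k$-dimensional kernel sends $F_U(X)$ to $F_W(X)^{p^k}$.
Comparing coefficients, it sends
\begin{equation}
\label{eqn:quotient}
D_{r+k}(U)\mapsto D_r(W)^{p^k}\quad(0\leq r<\dim W),
\qquad D_0(U)\mapsto0\quad\text{if $k>0$.}
\end{equation}

\paragraph{Chern classes}
Let $\rho$ be an irreducible representation of~$G$ in which $N$ acts by a
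nontrivial character~$\chi$.  Each $g\notin N$ is conjugate to every element
of~$gN$, so the character of~$\rho$ vanishes outside~$N$.  By the
orthogonality relations, $\rho$ has degree~$p^n$.  As in~\cite{GL}, put
\[
\kappa_r=(-1)^{n-r}c_{p^n-p^r}(\rho)\in h^*(G)
\qquad(0\leq r\leq n-1).
\]

\begin{lemma}
\label{lem:res}
For every~$M$ we have $\Res_M\kappa_r=D_r(I^*)$.
\end{lemma}

\begin{proof}
The character of~$\rho$ shows that its restriction to~$M$ is induced
from~$\chi$.  It is therefore the sum of the linear characters of~$M$ which
extend~$\chi$, and these form a coset $\gamma+I^*$ in~$M^*$.  By the Whitney
sum formula, its total Chern class is
$F_{I^*}(1+\gamma)=F_{I^*}(1)+F_{I^*}(\gamma)$.  The last term is homogeneous
of degree~$p^n$ in~$S(M^*)$, so the component of degree $p^n-p^r$ is
$(-1)^{n-r}D_r(I^*)$.
\end{proof}

\paragraph{Bases}
For $0\leq s\leq n$, let $\Z_s$ consist of the $2^s$ subspaces
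$V=\langle y_1,\dots,y_s\rangle$ of~$E^*$ with $y_i\in\{\alpha_i,\beta_i\}$
for each~$i$.  The orthogonal complement of such a~$V$, for the symplectic
form on~$E^*$ induced by~$b$, is the $(2n-s)$-dimensional space
\[
V^\perp=\langle y_1,\dots,y_s,\,
\alpha_{s+1},\beta_{s+1},\dots,\alpha_n,\beta_n\rangle .
\]
We need one standard fact of symplectic linear algebra
(compare~\cite[\S41]{Arnold}).

\begin{lemma}
\label{lem:basis}
For every~$I$ there are $y_i\in\{\alpha_i,\beta_i\}$, $1\leq i\leq n$, whose
restrictions span~$I^*$.
\end{lemma}

\begin{proof}
Choose a maximal set~$K$ of indices for which the $\alpha_i|_I$, $i\in K$, are
linearly independent.  Take $y_i=\alpha_i$ for $i\in K$, and $y_i=\beta_i$
otherwise.  Suppose that $e\in I$ is killed by every~$y_i$.  By maximality it
is killed by every~$\alpha_i$, so
$0=b(-,e)|_I=\sum_{i\in K}\beta_i(e)\,\alpha_i|_I$.  By independence it is
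killed by every~$\beta_i$ as well, and so $e=0$.
\end{proof}

\paragraph{A polynomial relation}
The next statement is due to Tezuka and Yagita~\cite{TY}.  We have not seen
the following proof elsewhere.

\begin{lemma}
\label{lem:relation}
The polynomial $R_{n+1}$ lies in the ideal $J=(R_1,\dots,R_n)$ of~$S$.
\end{lemma}

\begin{proof}
We use induction on~$n$, starting from $n=0$, where $R_1=0$.  Setting
$\beta_n=0$ turns each~$R_j$ into the corresponding polynomial for~$n-1$.  So
by induction there are $a_j\in S$ such that
\[
g=R_n+\sum_{j=1}^{n-1}a_jR_j
\]
is divisible by~$\beta_n$.  Put $w=\beta_n^{p-1}$, and let $\phi$ be the ring
endomorphism of~$S$ with $\phi(v)=v^p-wv$ for $v\in E^*$.  Then
$\phi(\beta_n)=0$, and $\phi(a)\equiv a^p \pmod{wS}$ for all $a\in S$.
Multiplying out gives, for $j\geq1$,
\begin{equation}
\label{eqn:phi}
\phi(R_j)=R_j^p-wR_{j+1}-w^{p^j}R_{j-1}^p+w^{p^j+1}R_j .
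\end{equation}
Modulo the ideal~$wJ$, we therefore have $\phi(R_n)\equiv R_n^p-wR_{n+1}$, and
$\phi(a_jR_j)\equiv a_j^pR_j^p$ for $j<n$.  Adding these congruences,
\[
0=\phi(g)\equiv g^p-wR_{n+1}\pmod{wJ}.
\]
But $g^p\in wJ$, since $w$ divides~$g^{p-1}$ and $g\in J$.  Hence
$wR_{n+1}\in wJ$, and we may cancel~$w$.
\end{proof}

\paragraph{Remark:}
The map~$\phi$ is a form of the total Steenrod power, or of the Evens norm
used in~\cite{Minh}.  Campbell, Shank and Wehlau~\cite{CSW} apply it, with the
analogue of~(\ref{eqn:phi}), to the invariants of orthogonal groups.  The
polynomial~$g$ occurs in~\cite[\S7]{GM}, where it is used to study transfers.

\begin{prop}[Green--Minh]
\label{prop:pth}
Each $\kappa_r^p$ lies in~$\TY$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:relation}, there are $f_r\in S$ with
\[
R_{n+1}+\sum_{r=0}^{n-1}(-1)^{n-r}f_rR_{r+1}=0 .
\]
Differentiate with respect to $\alpha_i$ or~$\beta_i$, and restrict to~$I$.
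The terms involving derivatives of the~$f_r$ vanish by~(\ref{eqn:vanish}).
For $j\geq1$ we have $\partial R_j/\partial\alpha_i=\beta_i^{p^j}$ and
$\partial R_j/\partial\beta_i=-\alpha_i^{p^j}$.  So the additive polynomial
\[
X^{p^n}+\sum_{r=0}^{n-1}(-1)^{n-r}(f_r|_I)X^{p^r}
\]
vanishes at $v^p$ whenever $v$ is $\alpha_i|_I$ or~$\beta_i|_I$, and hence for
all $v\in I^*$.  These are $p^n$ distinct roots in the domain~$S(I^*)$, so the
polynomial is $\prod_{v\in I^*}(X-v^p)$.  Thus $f_r|_I=D_r(I^*)^p$ for
every~$I$.  Lemma~\ref{lem:res} and Theorem~\ref{thm:Quillen} now give
$\kappa_r^p=f_r$ in~$h^*(G)$.
\end{proof}

\paragraph{Integrality}
We can now prove the main theorem of~\cite{GL}.

\begin{theorem}[Green--Leary]
\label{thm:main}
Let $0\leq r\leq n-1$ and $0\leq s\leq n$.  Then
\begin{equation}
\label{eqn:main}
\prod_{V\in\Z_s}\Bigl(\kappa_r^{p^{n-s}}-D_{n+r-s}(V^\perp)\Bigr)=0
\end{equation}
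in~$h^*(G)$.  Moreover, $\kappa_r^{tp^r}\in\TY$ whenever $t\geq2^{n-r}$.
\end{theorem}

\begin{proof}
Given~$M$, choose $y_1,\dots,y_n$ as in Lemma~\ref{lem:basis}, and put
$V=\langle y_1,\dots,y_s\rangle$.  Then $V^\perp$ contains every~$y_i$, so it
maps onto~$I^*$, with kernel of dimension $n-s$.  By~(\ref{eqn:quotient}) and
Lemma~\ref{lem:res}, the factor of~(\ref{eqn:main}) indexed by~$V$ restricts
to zero on~$M$.  So (\ref{eqn:main}) holds by Theorem~\ref{thm:Quillen}.

If $r\geq1$, then $\kappa_r^{tp^r}$ is a power of~$\kappa_r^p$, and lies
in~$\TY$ by Proposition~\ref{prop:pth}.

If $r=0$, take $s=n$, so that $V^\perp=V$.  By~(\ref{eqn:quotient}), the class
$D_0(V)$ restricts to each~$M$ either as~$D_0(I^*)$ or as zero.  Hence
$\kappa_0D_0(V)=D_0(V)^2$, again by Theorem~\ref{thm:Quillen}, and so
$\kappa_0^aD_0(V)\in\TY$ for all $a\geq0$.  Now multiply~(\ref{eqn:main})
by~$\kappa_0^{t-2^n}$ and expand.  Every term other than~$\kappa_0^t$ has a
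factor~$D_0(V)$, and so lies in~$\TY$.  Therefore $\kappa_0^t\in\TY$.
\end{proof}

\paragraph{The square of $\kappa_0$}
For $r\geq1$, the proof above needed no lower bound on~$t$.  For $r=0$, Minh
showed that $t\geq2$ suffices~\cite[Proposition~4.2]{Minh}.  His induction
with transfers can be replaced by the determinant trick familiar from the
theory of linked ideals.  We use Dickson's classical identity
$D_0(U)=\det\bigl(u_i^{p^{j-1}}\bigr)^{p-1}$, valid for any basis
$u_1,\dots,u_m$ of~$U$.

\begin{prop}[Minh]
If $\xi$ is a polynomial in $\kappa_0,\dots,\kappa_{n-1}$, then
$\kappa_0^2\xi\in\TY$.
\end{prop}

\begin{proof}
Fix~$I$.  Since (\ref{eqn:vanish}) holds for any symplectic basis, we may
choose the basis so that $I$ is the common kernel of the~$\beta_i$.  For
$1\leq j\leq n$, write $R_j=\sum_im_{ji}\beta_i$ with
$m_{ji}=\alpha_i\beta_i^{p^j-1}-\alpha_i^{p^j}$, and put
$\delta_I=\det(m_{ji})\in S$.

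On any other maximal totally isotropic subspace~$I'$, the matrix~$(m_{ji})$
kills the nonzero vector $(\beta_i|_{I'})$, so $\delta_I|_{I'}=0$.  On~$I$
itself, $\delta_I$ restricts to~$\pm\Delta^p$, where
$\Delta=\det\bigl(\alpha_i^{p^{j-1}}\bigr)\big|_I$.  This divides
$\Delta^{2(p-1)}=D_0(I^*)^2$.  So by Lemma~\ref{lem:res} there is $q_I\in S$
with $(q_I\delta_I)|_I=\Res_M(\kappa_0^2\xi)$.  Theorem~\ref{thm:Quillen} now
gives $\kappa_0^2\xi=\sum_Iq_I\delta_I$.
\end{proof}

\end{document}
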